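\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\fR{\mathbf{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cK{\mathcal{K}}
\newcommand\cD{\mathcal{D}}
\newcommand\osc{\operatorname{osc}}
\newcommand\supp{\operatorname{supp}}
\newcommand\loc{\mathrm{loc}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[A sharp $L_p$-Lipschitz theory]
{A sharp $L_p$-Lipschitz theory for parabolic equations with rough pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve $\partial_tu=\psi(t,x,D)u+f$, $u(0)=0$, in the Lipschitz spaces $\Lambda_{\gamma+m}$, $\gamma,m>0$. The symbol has order $\gamma$, is measurable in $t$ and is of class $\Lambda_m$ in $x$. No derivative in $\xi$ is assumed: its dyadic pieces only lie in the Wiener algebra. If $\Re\psi\le-\nu|\xi|^\gamma$ and the local oscillation $\rho(\psi)$ of the symbol in the Wiener norm is less than $\nu$, then there is a unique solution, and
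$$
\|u(t)\|_{\Lambda_{\gamma+m}}\le N\sup_{0\le a<t}\frac1{t-a}\int_a^t\|f(s)\|_{\Lambda_m}\,ds .
$$
Symbols of Mikhlin or H\"ormander type have $\rho(\psi)=0$. The threshold is exact: solvability fails for a real symbol $\psi(\xi)=-\nu|\xi|^\gamma(1+o(1))$ with $\rho(\psi)=\nu$. When $\rho(\psi)=0$, ellipticity on time average is necessary and sufficient for well-posedness. For every well-posed problem, the estimate in $L_p(w\,dt;\Lambda_{\gamma+m})$ holds exactly when $p>1$ and $w$ is a one-sided $A_p$ weight.
\end{abstract}

\maketitle

\section{Introduction}

Pseudo-differential operators give a common framework for differential operators of any order and for generators of jump processes. In Schauder theory this generality is usually paid for by differentiability of the symbol. This article determines how much of that assumption is needed for the Cauchy problem
\begin{equation}\label{eqn}
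\partial_tu=\psi(t,x,D)u+f\quad\text{in }(0,T)\times\fR^d,\qquad u(0,\cdot)=0 .
\end{equation}

Kim \cite{Kim} considered symbols which are independent of $x$, measurable in $t$, and satisfy
\begin{equation}\label{kim}
\Re\psi(t,\xi)\le-\nu|\xi|^\gamma,\qquad
|\partial_\xi^\beta\psi(t,\xi)|\le\nu^{-1}|\xi|^{\gamma-|\beta|}\quad(|\beta|\le\lfloor d/2\rfloor+1).
\end{equation}
His main theorem solves \eqref{eqn} in $L_p((0,T);\Lambda_{\gamma+m})$ for $f\in L_p((0,T);\Lambda_m)$, $1<p\le\infty$. It extends Krylov's result \cite{Kr1} for second-order operators; see \cite{Kr2,ST,CR} for more on that case. The closest later work is due to Choi \cite{Choi}. He keeps \eqref{kim} and adds Muckenhoupt weights in time, variable smoothness and initial data. He names $x$-dependent operators as a direction left open. Schauder estimates with $x$-dependence are known for integro-differential operators, including singular ones \cite{MP,HWZ,HWW}, and for nonlocal parabolic systems in time-weighted H\"older norms \cite{CHN}. To our knowledge, all these results use either derivatives of the symbol or the positivity of a L\'evy measure.

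We use neither, and we allow $x$-dependence. When $\psi$ is independent of $x$, our standing assumption only says that $\psi(t,D):\Lambda_{\gamma+m}\to\Lambda_m$ is bounded uniformly in $t$. The natural question is then whether the second condition in \eqref{kim} can simply be dropped. The answer depends on a number $\rho(\psi)$, which vanishes under \eqref{kim}.
\begin{enumerate}[(1)]
\item Ellipticity with a constant $\nu>\rho(\psi)$ suffices (Theorem \ref{main}). Ellipticity with $\nu=\rho(\psi)$ does not (Theorem \ref{sharp}).
\item For every well-posed problem the admissible time weights are exactly Sawyer's one-sided weights, and no weight is admissible for $p\le1$ (Theorem \ref{weights}).
\item If $\rho(\psi)=0$, well-posedness is equivalent to ellipticity on time average. The same holds for $x$-independent symbols with exactly $d/2$ derivatives in the sense of $B^{d/2}_{2,1}$ (Theorem \ref{iff}).
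\item With no further hypothesis on $\psi$, an a priori estimate for one $p$, uniform over the intervals $(0,\tau)$, implies solvability and the estimates for all $p>1$ (Theorem \ref{equiv}).
\end{enumerate}

The proof of Theorem \ref{main} uses no estimate of a fundamental solution. We cut each Littlewood--Paley block into small balls. On such a ball the operator is multiplication by a function of $(t,x)$ plus an error of relative size about $\rho(\psi)$, and we solve an ordinary differential equation at each point $x$. The localization is the one in Wiener's proof of his $1/f$ theorem \cite{W}. A fine conic Littlewood--Paley decomposition is also used by Li and Zhao \cite{LZ}, for stable operators with drift.

Several other ideas are borrowed. Pointwise bounds by a maximal function in time are due to Krylov \cite{Kr2}, and to Choi \cite{Choi} under \eqref{kim}. Sawyer's weights \cite{Saw} were used in maximal regularity by Chill and Kr\'ol \cite{CK}. The passage from an $L_p$-estimate to exponential decay is in the spirit of Datko \cite{Dat}. The counterexample is a form of the Wiener--Pitt phenomenon \cite{WP}, and it uses the classical growth of exponentials in the Wiener algebra \cite{HKKR}. Our threshold is akin to the critical constant for norm-controlled inversion studied by Nikolski \cite{Nik} and determined by Ohrysko \cite{Ohr}; we do not use their theorems.

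Section 2 states the results and Section 3 collects tools. The estimates are proved in Section 4 and the theorems in Section 5. We use the following notation.
\begin{itemize}
\item The dimension $d\ge1$ and $\gamma,m,T\in(0,\infty)$ are fixed. The letters $N$ and $c$ denote constants which may change from one occurrence to the next.
\item $C$ is the space of bounded continuous complex functions on $\fR^d$, with norm $\|\cdot\|_\infty$, and $\cD_hg=g(\cdot+h)-g$.
\item $\cF\mu(\xi)=\hat\mu(\xi)=\int e^{-iy\cdot\xi}\mu(dy)$ and $a(D)=\cF^{-1}a\cF$. The \emph{spectrum} of $v\in C$ is the support of the distribution $\hat v$.
\item $W$ is the Banach algebra of Fourier transforms of finite complex measures, with $\|\hat\mu\|_W=|\mu|(\fR^d)$. This norm is invariant under translations and dilations, and $\|a\|_W$ is the operator norm of $a(D)$ on $C$. For an open ball $B$ we put $\|a\|_{W(B)}=\inf\{\|b\|_W:b=a\text{ on }B\}$.
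\item $B_r(\xi)=\{\zeta:|\zeta-\xi|<r|\xi|\}$ is the ball of \emph{relative} radius $r$.
\item $M^-F(t)=\sup_{0\le a<t}(t-a)^{-1}\int_a^t|F(s)|\,ds$, and $w(a,b)=\int_a^bw\,dt$.
\end{itemize}

\section{Main results}

Fix an even $\eta\in C_c^\infty(\fR^d)$ with $0\le\eta\le1$, $\eta=1$ on $\{|\xi|\le1\}$ and $\eta=0$ on $\{|\xi|\ge2\}$. Put
$$
\delta=\eta-\eta(2\,\cdot),\qquad\delta_0=\eta,\qquad\delta_n=\delta(2^{-n}\cdot)\quad(n\ge1),\qquad\Delta_n=\delta_n(D).
$$

\begin{defn}[Lipschitz spaces]
For $s>0$, $\Lambda_s$ consists of all $g\in C$ with
$$
\|g\|_{\Lambda_s}:=\sup_{n\ge0}2^{ns}\|\Delta_ng\|_\infty<\infty .
$$
The space $L_p((0,T);\Lambda_s)$ consists of the Borel functions $f(t,x)$, continuous in $x$, such that $t\mapsto\|f(t)\|_{\Lambda_s}$ is in $L_p(0,T)$. We write $f\in L_{1,\loc}(\Lambda_s)$ if $f\in L_1((0,\tau);\Lambda_s)$ for all $\tau<T$. The space $L_{1,\loc}(C)$ is defined in the same way.
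\end{defn}

This norm is equivalent to $\|g\|_\infty+\sup_{h\ne0}|h|^{-s}\|\cD_h^{\lfloor s\rfloor+1}g\|_\infty$, and $\Lambda_s$ is the H\"older space $C^s$ when $s$ is not an integer \cite[Section 6.3]{Gr}. The following assumption is in force throughout.

\begin{assumption}\label{ass}
The symbol $\psi(t,x,\xi)$ is a Borel function. For all $t\in[0,T]$ and $n\ge0$, the map $x\mapsto\psi_n(t,x):=\delta_n\psi(t,x,\cdot)$ is continuous from $\fR^d$ to $W$. There is $K$ such that for all $t,x,h,n$,
$$
\|\psi_n(t,x)\|_W\le K2^{n\gamma},\qquad
\|\cD_h^{\lfloor m\rfloor+1}\psi_n(t,\cdot)(x)\|_W\le K2^{n\gamma}|h|^m .
$$
\end{assumption}

With $\cK_n(t,x,\cdot)=\cF^{-1}\psi_n(t,x)\in L_1(\fR^d)$ we define
$$
A(t)v(x)=\psi(t,x,D)v(x):=\sum_{n\ge0}\int\cK_n(t,x,y)v(x-y)\,dy,\qquad\cL:=\partial_t-A(t).
$$
The series converges uniformly if $v\in\Lambda_s$ with $s>\gamma$. By Lemma \ref{comm}, $A(t):\Lambda_{\gamma+m}\to\Lambda_m$ is bounded uniformly in $t$. Conversely, suppose that a Fourier multiplier $\psi(t,D)$ has this property. Testing it on $\Delta_ng$, with $g$ a Schwartz function, gives $\|\psi_n(t)\|_W\le N2^{n\gamma}$. So Assumption \ref{ass} cannot be weakened for $x$-independent symbols without losing boundedness.

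\begin{defn}[Solutions]
Let $f\in L_{1,\loc}(\Lambda_m)$. A \emph{solution} of \eqref{eqn} is a function $u$ which lies in $L_{1,\loc}(\Lambda_{\gamma+m'})$ for all $m'\in(0,m)$ and satisfies
\begin{equation}\label{sol}
u(t,x)=\int_0^t\big(A(s)u(s)(x)+f(s,x)\big)\,ds,\qquad(t,x)\in[0,T)\times\fR^d .
\end{equation}
We call \eqref{eqn} \emph{well posed} if for every such $f$ there is exactly one solution and, with $N$ independent of $f$,
\begin{equation}\label{pt}
\|u(t)\|_{\Lambda_{\gamma+m}}\le N\,M^-\big(\|f(\cdot)\|_{\Lambda_m}\big)(t),\qquad0<t<T .
\end{equation}
\end{defn}

Under \eqref{kim}, such a solution is a weak solution in the sense of \cite{Kim}. As in \cite{Choi}, we use the integrated form because it records the initial condition.

\begin{defn}[Local oscillation]
For $r\in(0,1/2]$ and $R\ge4$ put
$$
\osc_{r,R}(\psi)=\sup_{|\xi|\ge R}\ \sup_{t,x}\ \inf_{z\in\mathbb C}\frac{\|\psi(t,x,\cdot)-z\|_{W(B_r(\xi))}}{|\xi|^\gamma},\qquad
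\rho(\psi)=\inf_{r,R}\osc_{r,R}(\psi).
$$
\end{defn}

The quantity $\osc_{r,R}$ decreases as $r\downarrow0$ and $R\uparrow\infty$. Hence $\rho$ is a seminorm, and $\rho(\psi)\le NK$. Our main result is the following.

\begin{thm}\label{main}
Suppose that for some $\nu>0$ and $R\ge4$,
\begin{equation}\label{ell}
\Re\psi(t,x,\xi)\le-\nu|\xi|^\gamma\quad\text{for all $t,x$ and }|\xi|\ge R,\qquad\text{and}\qquad\rho(\psi)<\nu .
\end{equation}
Then \eqref{eqn} is well posed. In particular, for $p\in(1,\infty]$ and $f\in L_p((0,T);\Lambda_m)$ there is a unique solution, and
\begin{equation}\label{lp}
\|u\|_{L_p((0,T);\Lambda_{\gamma+m})}+\|\partial_tu\|_{L_p((0,T);\Lambda_m)}\le N\|f\|_{L_p((0,T);\Lambda_m)} .
\end{equation}
If $\osc_{r,R}(\psi)<\rho_0<\nu$, the constant in \eqref{pt} depends only on $d,\gamma,m,T,K,\nu,\rho_0,r,R$. The constant in \eqref{lp} depends in addition on $p$.
\end{thm}

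\begin{remark}\label{examples}
We have $\rho(\psi)=0$ whenever the rescaled kernels have uniformly small tails, that is,
\begin{equation}\label{tight}
\lim_{\ell\to\infty}\ \limsup_{n\to\infty}\ \sup_{t,x}\ 2^{-n\gamma}\int_{|y|>\ell2^{-n}}|\cK_n(t,x,y)|\,dy=0 .
\end{equation}
This holds for symbols of lower order and in the following cases; see Corollary \ref{cor}.
\begin{enumerate}[(a)]
\item $\sup_{n\ge1,t,x}2^{-n\gamma}\|\delta\,\psi(t,x,2^n\cdot)\|_{H^s}<\infty$ for some $s>d/2$. This includes \eqref{kim}.
\item $\psi=\sum_{j=1}^Ja_j(t,x)h_j(\xi)$, where $\sup_t\|a_j(t)\|_{\Lambda_m}<\infty$, $h_j$ is homogeneous of degree $\gamma$, and merely $\delta h_j\in W$.
\item $\psi=-\int_{|e|=1}|\xi\cdot e|^\gamma a(t,x,e)\,\mu(de)$, where $\mu$ is any finite measure and $a$ is complex with $\sup_{t,e}\|a(t,\cdot,e)\|_{\Lambda_m}<\infty$. Here $\gamma>0$ is arbitrary.
\end{enumerate}
\end{remark}

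The next theorem shows that $M^-$ is the right operator in \eqref{pt}.

\begin{thm}\label{weights}
Suppose that \eqref{eqn} is well posed. Let $p\in(0,\infty)$ and let $w:(0,T)\to(0,\infty)$ be measurable. The estimate
\begin{equation}\label{wlp}
\int_0^T\|u(t)\|^p_{\Lambda_{\gamma+m}}w(t)\,dt\le N\int_0^T\|f(t)\|^p_{\Lambda_m}w(t)\,dt
\end{equation}
holds with one $N$ for all $f\in L_{1,\loc}(\Lambda_m)$ if and only if $p>1$ and, with $\sigma=w^{-1/(p-1)}$,
\begin{equation}\label{Ap}
[w]:=\sup_{0\le a<b<c\le T}\frac{\sigma(a,b)^{p-1}\,w(b,c)}{(c-a)^p}<\infty .
\end{equation}
\end{thm}

Condition \eqref{Ap} holds for every product of a Muckenhoupt $A_p$ weight and a positive nonincreasing function. For example, it holds for $t^a$ with any $a<p-1$. It implies $L_p(w\,dt)\subset L_1(0,\tau)$ for $\tau<T$, so the problem is uniquely solvable in the weighted spaces.

The strict inequality in \eqref{ell} cannot be relaxed. By scaling time it is enough to consider $\nu=1$.

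\begin{thm}\label{sharp}
There is a real even symbol $\psi=\psi(\xi)$, smooth for $\xi\neq0$ and satisfying Assumption \ref{ass}, such that
$$
\psi(\xi)\le-|\xi|^\gamma,\qquad\lim_{|\xi|\to\infty}\psi(\xi)|\xi|^{-\gamma}=-1,\qquad\rho(\psi)=1,
$$
and with the following property. For all $m,T>0$ and $p\in[1,\infty]$ there is $f\in L_p((0,T);\Lambda_m)$ for which \eqref{eqn} has no solution in $L_p((0,T);\Lambda_{\gamma+m})$.

Given any nondecreasing unbounded $\Theta:[0,\infty)\to[1,\infty)$, one can also arrange that $|\partial^\beta\psi(\xi)|\le N_\beta\Theta(|\xi|)|\xi|^{\gamma-|\beta|}$ for every $\beta$.
\end{thm}

In two large classes the well-posed problems can be described explicitly.

\begin{thm}\label{iff}
Suppose that either
\begin{enumerate}[(i)]
\item $\rho(\psi)=0$, or
\item $\psi$ is independent of $x$ and $\sup_{n\ge1,t}2^{-n\gamma}\|\delta\,\psi(t,2^n\cdot)\|_{B^{d/2}_{2,1}}<\infty$.
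\end{enumerate}
Then \eqref{eqn} is well posed if and only if there are $L\ge0$ and $\nu,R>0$ such that
\begin{equation}\label{avg}
\Re\int_s^t\psi(t',x,\xi)\,dt'\le L-\nu(t-s)|\xi|^\gamma\qquad(0\le s<t\le T,\ x\in\fR^d,\ |\xi|\ge R).
\end{equation}
\end{thm}

By Theorem \ref{sharp}, condition \eqref{avg} does not characterize well-posedness for general symbols. For these we have a criterion which is not explicit in terms of the values of $\psi$, but which involves neither $p$ nor $m$.

\begin{defn}[Stability]
A \emph{path} is a function $v(t,x)=\int_0^th(s,x)\,ds$, where $h\in L_{1,\loc}(C)$ and the spectra of all $h(s)$ lie in one compact set $E$. If $E\subset B$, we say that $v$ has spectrum in $B$. The symbol $\psi$ is \emph{stable} if there are $N_0\ge1$, $c_0,R>0$ and $r\in(0,1/2]$ such that
\begin{equation}\label{S}
\|v(t)\|_\infty\le N_0\int_0^te^{-c_0|\xi|^\gamma(t-s)}\|\cL v(s)\|_\infty\,ds,\qquad0<t<T,
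\end{equation}
whenever $|\xi|\ge R$ and $v$ is a path with spectrum in $B_r(\xi)$.
\end{defn}

\begin{thm}\label{equiv}
The following are equivalent.
\begin{enumerate}[(i)]
\item Problem \eqref{eqn} is well posed.
\item The symbol $\psi$ is stable.
\item There are $p\in[1,\infty]$ and $N$ such that for all paths $v$ and all $\tau\in(0,T)$,
\begin{equation}\label{apriori}
\|v\|_{L_p((0,\tau);\Lambda_{\gamma+m})}\le N\|\cL v\|_{L_p((0,\tau);\Lambda_m)} .
\end{equation}
\end{enumerate}
If $\psi$ is independent of $x$, then (iii) follows from \eqref{apriori} with $\tau=T$.
\end{thm}

\begin{remark}
The two other features of \cite{Choi} carry over. If $\psi$ is independent of $x$, then $\Delta_nu$ is the solution with free term $\Delta_nf$. Hence \eqref{pt} gives $2^{n\gamma}\|\Delta_nu(t)\|_\infty\le NM^-(\|\Delta_nf\|_\infty)(t)$. Multiplying by $\phi(2^n)$ and taking the supremum over $n$, we obtain the estimate in Lipschitz spaces of variable smoothness $\phi$. An initial value which is the trace of a function in the solution space is handled by subtracting that function.
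\end{remark}

\section{Preliminaries}

From now on
$$
\alpha=\tfrac12\min\{1,m,\gamma\},\qquad\theta=\alpha/\gamma,\qquad\kappa=\eta(\cdot/4)-\eta(4\,\cdot),\qquad\kappa_n=\kappa(2^{-n}\cdot).
$$
Then $0\le\kappa_n\le1$, $\supp\kappa_n\subset\{2^{n-2}\le|\xi|\le2^{n+3}\}$, and $\kappa_n=\delta_{n-1}+\dots+\delta_{n+2}$ for $n\ge2$. Moreover, $\kappa_n=1$ on $B_{1/2}(\xi)$ if $2^n\le|\xi|<2^{n+1}$.

Let the spectrum of $v\in C$ be a compact subset of an open ball $B$. Then
\begin{equation}\label{local}
|A(t)v(x)-zv(x)|\le\|\psi(t,x,\cdot)-z\|_{W(B)}\|v\|_\infty\qquad(z\in\mathbb C).
\end{equation}
Indeed, $v=\chi(D)v$ for some $\chi\in C_c^\infty(B)$. So the left side equals $|b(D)v(x)|$ for every $b\in W$ which agrees with $\psi(t,x,\cdot)-z$ on $B$.

\begin{lemma}\label{wiener}
For every finite complex measure $\mu$,
$$
\|\hat\mu-\hat\mu(\xi)\|_{W(B_r(\xi))}\le N(d)\int\min\{1,r|\xi||y|\}\,|\mu|(dy).
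$$
\end{lemma}

\begin{proof}
Put $\ell=r|\xi|$ and $\Phi=\cF^{-1}\eta$. For $\zeta\in B_r(\xi)$,
$$
\hat\mu(\zeta)-\hat\mu(\xi)=\int e^{-i\xi\cdot y}\big(e^{-i(\zeta-\xi)\cdot y}-1\big)\eta\big((\zeta-\xi)/\ell\big)\,\mu(dy).
$$
As a function of $\zeta$, the integrand has $W$-norm $\|\Phi(\cdot-\ell y)-\Phi\|_{L_1}\le N\min\{1,\ell|y|\}$.
\end{proof}

\begin{corollary}\label{cor}
The assertions of Remark \ref{examples} hold. Moreover, if $|\partial^\beta a(\xi)|\le N_\beta|\xi|^{\gamma-|\beta|}$ for all $\beta$ and $|\xi|\ge1$, then
\begin{equation}\label{smooth}
\|a-a(\xi)\|_{W(B_r(\xi))}\le Nr|\xi|^\gamma\qquad(|\xi|\ge4,\ 0<r\le1/2).
\end{equation}
\end{corollary}

\begin{proof}
Let $2^n\le|\xi|<2^{n+1}$. We have $\int|y||\cF^{-1}[\kappa_na](y)|\,dy\le N2^{n\gamma-n}$, so Lemma \ref{wiener} gives \eqref{smooth}. Next apply the lemma to $\kappa_n\psi(t,x,\cdot)$. For every $\ell>0$ this gives
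$$
\|\psi(t,x,\cdot)-\psi(t,x,\xi)\|_{W(B_r(\xi))}\le NKr\ell2^{n\gamma}+N\sum_{k=n-1}^{n+2}\int_{|y|>\ell2^{-k}}|\cK_k(t,x,y)|\,dy .
$$
Thus \eqref{tight} implies $\rho(\psi)=0$.

In case (a), the Cauchy--Schwarz inequality gives $\|g\|_W\le N\|g\|_{H^s}$ and $\int_{|y|>\ell}|\cF^{-1}g|\le N\ell^{d/2-s}\|g\|_{H^s}$, whence \eqref{tight}. Under \eqref{kim} the bound in (a) holds for all integers $n$. If we set $\psi(t,0)=0$, then $\eta\psi=\sum_{n\le0}\delta(2^{-n}\cdot)\psi$ converges in $W$, so Assumption \ref{ass} holds as well.

In case (b) the rescaled kernels are combinations, with bounded coefficients, of finitely many fixed integrable functions. In case (c), $|z|^\gamma$ agrees on $[-2,2]$ with the Fourier transform of some $k\in L_1(\fR)$. Hence $\cF^{-1}[\delta(\xi)|\xi\cdot e|^\gamma](y)=\int k(z)\,\cF^{-1}\delta(y-ze)\,dz$, and the tails of this function are small uniformly in $e$.
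\end{proof}

\begin{lemma}\label{comm}
Let $\chi\in C_c^\infty(\fR^d)$ be supported in $\{1/4\le|\xi|\le8\}$, and put $\chi_n=\chi(2^{-n}\cdot)$. For all $t$, $n\ge0$ and $v\in\Lambda_{\gamma+m-\alpha}$,
\begin{gather}
\|A(t)v\|_\infty+2^{nm}\|[\chi_n(D),A(t)]v\|_\infty\le N\|v\|_{\Lambda_{\gamma+m-\alpha}},\label{c1}\\
2^{nm}\|\Delta_nA(t)v\|_\infty\le N2^{n(\gamma+m)}\|\Delta_nv\|_\infty+N\|v\|_{\Lambda_{\gamma+m-\alpha}}.\label{c2}
\end{gather}
If the spectrum of $v$ lies in $\{|\xi|\le2^{n+3}\}$, then $\|A(t)v\|_\infty\le N2^{n\gamma}\|v\|_\infty$.
\end{lemma}

\begin{proof}
In the last assertion only the $\psi_k$ with $k\le n+4$ contribute, so it follows from Assumption \ref{ass}. Together with \eqref{c1} for $\chi=\delta$, it gives \eqref{c2}.

To prove \eqref{c1}, let $\|v\|_{\Lambda_{\gamma+m-\alpha}}=1$ and put
$$
b_k(x,z)=\int\cK_k(t,x,y)v(z-y)\,dy,\qquad A_kv(x)=b_k(x,x).
$$
Here $v$ may be replaced by $\sum_{|l-k|\le1}\Delta_lv$. Hence $\|b_k(\cdot,z)\|_{\Lambda_m}\le N2^{-k(m-\alpha)}$ uniformly in $z$. Summing over $k$ bounds $\|A(t)v\|_\infty$. Next,
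$$
[\chi_n(D),A_k]v(x)=\int\cF^{-1}\chi_n(y)\big(b_k(x-y,x-y)-b_k(x,x-y)\big)\,dy .
$$
Since $\Lambda_m\subset C^\alpha$, this is at most $N2^{-n\alpha}2^{-k(m-\alpha)}$ in absolute value. For $|k-n|\le5$ we get the bound $N2^{-nm}$.

Let $|k-n|\ge6$. Then $A_k\chi_n(D)v=0$. Apply $\eta(2^{6-n}D)$ to $b_k$ in its first variable and call the result $b_k'$. Then $|b_k-b_k'|\le N2^{-nm}2^{-k(m-\alpha)}$. The spectrum of $x\mapsto b_k'(x,x)$ lies in $\supp\delta_k+\{|\xi|\le2^{n-5}\}$, which is disjoint from $\supp\chi_n$. Therefore $\|\chi_n(D)A_kv\|_\infty\le N2^{-nm}2^{-k(m-\alpha)}$, and we sum over $k$.
\end{proof}

We record three standard facts. The first is a form of Gronwall's lemma. Let $y$ be continuous and $b,g\ge0$. If
\begin{equation}\label{gron}
y(t)\le N_0e^{-a(t-s)}y_0+N_0\int_s^te^{-a(t-t')}\big(by(t')+g(t')\big)\,dt'\qquad(s\le t<T),
\end{equation}
then the same inequality holds with $(a,b)$ replaced by $(a-N_0b,0)$.

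Second, stability also controls initial values. Let $v(t)=v(s)+\int_s^th$ on $[s,T)$, where $v(s)$ and $h$ have spectrum in a compact subset of $B_r(\xi)$. Apply \eqref{S} to the path $\min\{1,(t-s)_+/\eps\}\,v(t)$ and let $\eps\downarrow0$. This gives
\begin{equation}\label{S2}
\|v(t)\|_\infty\le N_0e^{-c_0|\xi|^\gamma(t-s)}\|v(s)\|_\infty+N_0\int_s^te^{-c_0|\xi|^\gamma(t-t')}\|\cL v(t')\|_\infty\,dt' .
\end{equation}

Third, let $\psi$ be independent of $x$, let $E$ be compact, and let $\chi\in C_c^\infty$ equal $1$ near $E$. On functions with spectrum in $E$, the operators $A(t)=(\chi\psi(t))(D)$ commute and are uniformly bounded. So if $g\in L_{1,\loc}(C)$ has spectrum in $E$, the unique path with spectrum in $E$ and $\cL v=g$ is
\begin{equation}\label{duh}
v(t)=\int_0^t\exp\Big(\chi\int_s^t\psi(t',\cdot)\,dt'\Big)(D)\,g(s)\,ds .
\end{equation}

The last lemma is Sawyer's theorem \cite{Saw} on an interval; see \cite{CK} for the half-line. Since $w$ and $\sigma$ need not be integrable on $(0,T)$, we include a proof. It follows the approach of \cite{Ler,MT}.

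\begin{lemma}\label{sawyer}
If $1<p<\infty$ and \eqref{Ap} holds, then $M^-$ is bounded on $L_p((0,T),w\,dt)$.
\end{lemma}

\begin{proof}
By \eqref{Ap}, $w$ and $\sigma$ are locally integrable in $(0,T)$. Let $M_w$ and $M_\sigma$ be the uncentered maximal operators of the measures $w\,dt$ and $\sigma\,dt$, over compact subintervals of $(0,T)$. In one dimension they are bounded on $L_q(w\,dt)$ and $L_q(\sigma\,dt)$ respectively, for every $q>1$. For $F\ge0$ put $H=M_\sigma(F/\sigma)$ and $g=H^{p-1}/w$.

Given $0<a<t$, define $t_i\uparrow t$ by $w(t_i,t)=2^{-i}w(a,t)$, $i\ge0$, and put $I_i=(t_i,t_{i+1})$. Call $i$ good if $|I_{i+1}|\le2|I_i|$. Infinitely many indices are good. So the indices split into consecutive blocks $\{k,\dots,l\}$ in which only $l$ is good. For such a block $t_{l+2}-t_k\le4|I_l|$, and $w(t_l,t)=4w(t_{l+1},t_{l+2})$. Hence
\begin{align*}
\Big(\int_{t_k}^{t_{l+1}}F\Big)^{p-1}&\le\frac{\sigma(t_k,t_{l+1})^{p-1}}{|I_l|}\int_{I_l}H^{p-1}\\
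&\le\frac{[w](4|I_l|)^p}{|I_l|\,w(t_{l+1},t_{l+2})}\,w(t_l,t)M_wg(t)=4^{p+1}[w]\,|I_l|^{p-1}M_wg(t).
\end{align*}
Take roots and sum over the blocks. This gives $M^-F\le(4^{p+1}[w]M_wg)^{1/(p-1)}$. Therefore
$$
\int(M^-F)^pw\le N\int g^{p/(p-1)}w=N\int H^p\sigma\le N\int F^pw .\qedhere
$$
\end{proof}

\section{Stability and the pointwise $\Lambda_{\gamma+m}$-estimate}

We give two sufficient conditions for stability, and then derive \eqref{pt} from stability. Fix $\varphi\in C_c^\infty(\{|\zeta|<1\})$ with $\varphi\ge0$, $\int\varphi=1$ and $0\le\hat\varphi\le1$. The convolution square of a suitable even bump function will do.

\begin{lemma}\label{crit}
If \eqref{avg} holds and $e^L\rho(\psi)<\nu$, then $\psi$ is stable.
\end{lemma}

\begin{proof}
Choose $\rho_0$, $r_0\le1/2$ and $R_0\ge2R$ such that
$$
\osc_{r_0,R_0}(\psi)<\rho_0,\qquad e^L\rho_0<\nu_0:=\nu(1-r_0)^\gamma .
$$
Let $|\xi|\ge R_0$, $\lambda=|\xi|^\gamma$ and $\ell=r_0|\xi|$. Put
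$$
a(t,x)=\int\psi(t,x,\xi+\ell\zeta)\varphi(\zeta)\,d\zeta .
$$
Since $\varphi\ge0$, condition \eqref{avg} gives $\Re\int_s^ta(t',x)\,dt'\le L-\nu_0\lambda(t-s)$.

Fix $(t,x)$. On $B_{r_0}(\xi)$ write $\psi(t,x,\cdot)=z+\hat\mu$ with $\|\hat\mu\|_W\le\rho_0\lambda$. Put $\mu_0(dy)=\hat\varphi(\ell y)\mu(dy)$. Then $a(t,x)=z+\hat\mu_0(\xi)$, and so
$$
\psi(t,x,\cdot)-a(t,x)=(\hat\mu-\hat\mu_0)+(\hat\mu_0-\hat\mu_0(\xi))\quad\text{on }B_{r_0}(\xi).
$$
Since $0\le\hat\varphi\le1$, the first term has $W$-norm at most $\rho_0\lambda$. By Lemma \ref{wiener} and the boundedness of $|y|\hat\varphi(y)$, the second has $W(B_{\eps r_0}(\xi))$-norm at most $N_1\eps\rho_0\lambda$, where $N_1=N_1(d)$. Fix $\eps\in(0,1)$ so small that $\rho_1:=(1+N_1\eps)\rho_0$ satisfies $e^L\rho_1<\nu_0$, and put $r=\eps r_0$.

Let $v$ be a path with spectrum in $B_r(\xi)$. By \eqref{local},
$$
|A(t)v(t)(x)-a(t,x)v(t,x)|\le\rho_1\lambda\|v(t)\|_\infty .
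$$
For each fixed $x$ we solve the scalar equation $\partial_tv=av+(Av-av)+\cL v$, and then take the supremum over $x$. This gives
$$
\|v(t)\|_\infty\le e^L\int_0^te^{-\nu_0\lambda(t-s)}\big(\rho_1\lambda\|v(s)\|_\infty+\|\cL v(s)\|_\infty\big)\,ds .
$$
By \eqref{gron} we obtain \eqref{S} with $N_0=e^L$ and $c_0=\nu_0-e^L\rho_1$.
\end{proof}

\begin{lemma}\label{datko}
Condition (iii) of Theorem \ref{equiv} implies that $\psi$ is stable.
\end{lemma}

\begin{proof}
Let $2^n\le|\xi|<2^{n+1}$ with $n$ large, $\lambda=|\xi|^\gamma$ and $\Pi=\kappa_n(D)$. Let $v$ be a path with spectrum in $B_{1/2}(\xi)$. For $c\in(0,1)$ to be chosen, put
$$
V=e^{c\lambda t}v,\qquad g=e^{c\lambda t}\cL v,\qquad V_1(t)=\int_0^te^{-\lambda(t-s)}\Pi g(s)\,ds,\qquad V_2=V-V_1 .
$$
Then $V_2$ is a path with spectrum in $\supp\kappa_n$. Since $\Pi V=V$, we have $g-\Pi g=[\Pi,A]V$. Therefore
$$
\cL V_2=[\Pi,A]V+c\lambda V+\lambda V_1+AV_1 ,
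$$
and Lemma \ref{comm} gives
$$
\|\cL V_2\|_\infty\le N\lambda\|V_1\|_\infty+N(c+2^{-n\alpha})\lambda\|V_2\|_\infty .
$$
For $j\ge n+5$ we have $\Delta_j\cL V_2=-[\Delta_j,A]V_2$. Using \eqref{c1} for these $j$ and the supremum norm for the others, we get
$$
\|\cL V_2\|_{\Lambda_m}\le N2^{nm}\big(\|\cL V_2\|_\infty+2^{-n\alpha}\lambda\|V_2\|_\infty\big).
$$
Also $2^{nm}\lambda\|V_2\|_\infty\le N\|V_2\|_{\Lambda_{\gamma+m}}$.

Fix $\tau<T$ and write $|\cdot|_p$ for the norm of $L_p((0,\tau);C)$, which is finite on paths. Applying \eqref{apriori} to $V_2$, we find
$$
|V_2|_p\le N|V_1|_p+N(c+2^{-n\alpha})|V_2|_p .
$$
For small $c$ and large $n$ the last term is absorbed. By Young's inequality,
$$
|V|_p\le N|V_1|_p\le N\lambda^{-1/p}J,\qquad J:=\int_0^\tau\|g(s)\|_\infty\,ds .
$$
Finally, $\|\partial_tV\|_\infty\le N\lambda\|V\|_\infty+\|g\|_\infty$. Extend $V$ by zero to $t<0$ and average the identity $V(\tau)=V(s)+\int_s^\tau\partial_tV$ over $s\in(\tau-1/\lambda,\tau)$. Then
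$$
\|V(\tau)\|_\infty\le N\lambda\int_{\tau-1/\lambda}^\tau\|V(s)\|_\infty\,ds+J\le N\lambda^{1/p}|V|_p+J\le NJ .
$$
This is \eqref{S} with $c_0=c$.
\end{proof}

Put $IF(t)=\int_0^t(t-s)^{\theta-1}F(s)\,ds$.

\begin{thm}\label{est}
Let $\psi$ be stable and let $u$ be a solution of \eqref{eqn}. Put $F(t)=\|f(t)\|_{\Lambda_m}$ and $G(t)=\|u(t)\|_{\Lambda_{\gamma+m-\alpha}}$. Then $G\le N\,IF$, and for all $n\ge0$ and $t<T$,
\begin{equation}\label{block}
2^{n(\gamma+m)}\|\Delta_nu(t)\|_\infty\le N\int_0^t\Big(2^{n\gamma}e^{-c2^{n\gamma}(t-s)}+(t-s)^{\theta-1}\Big)F(s)\,ds .
\end{equation}
In particular, \eqref{pt} holds. The constants $N,c>0$ depend only on $d,\gamma,m,T,K$ and on $N_0,c_0,r,R$ in \eqref{S}.
\end{thm}

\begin{proof}
Write $\delta$ as a finite sum of smooth functions $\chi^j$, where $\chi^j$ has compact support in $\supp\delta\cap B_r(\xi_j)$ and $1/2\le|\xi_j|\le2$. Let $n\ge1$ and $2^{n-1}\ge R$. Then $v=\chi^j_n(D)u$ is a path with spectrum in $B_r(2^n\xi_j)$, and
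$$
\cL v=\chi^j_n(D)f+[\chi^j_n(D),A]u .
$$
By \eqref{c1}, $\|\cL v\|_\infty\le N2^{-nm}(F+G)$. Apply \eqref{S} and sum over $j$. With $c=2^{-\gamma}c_0$ we obtain
\begin{equation}\label{first}
2^{nm}\|\Delta_nu(t)\|_\infty\le N\int_0^te^{-c2^{n\gamma}(t-s)}(F+G)(s)\,ds .
\end{equation}
This also holds for the finitely many remaining $n$, because $\|u(t)\|_\infty\le N\int_0^t(F+G)$ by \eqref{sol} and \eqref{c1}.

Multiply \eqref{first} by $2^{n(\gamma-\alpha)}=2^{n\gamma(1-\theta)}$ and use $\lambda^{1-\theta}e^{-c\lambda t}\le Nt^{\theta-1}$. This gives $G\le N_1I(F+G)$. We iterate, as in \cite[Lemma 7.1.1]{Hen}. The kernel of $(N_1I)^k$ is $(N_1\Gamma(\theta))^kt^{k\theta-1}/\Gamma(k\theta)$. Since $G\in L_1(0,t)$, we have $(N_1I)^kG(t)\to0$. The sum of the kernels over $k\ge1$ is at most $Nt^{\theta-1}$ on $(0,T)$. Hence $G\le N\,IF$.

Splitting the integral at $t/2$ shows that
$$
\lambda\int_0^te^{-c\lambda(t-s)}s^{\theta-1}\,ds\le Nt^{\theta-1}\qquad(\lambda,t>0).
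$$
So \eqref{block} follows on inserting $G\le N\,IF$ into \eqref{first}. The kernel in \eqref{block} is a decreasing function of $t-s$, and its integral over $(0,T)$ is bounded uniformly in $n$. On $(0,t)$ it is a superposition of indicators of intervals $(0,h)$ with $h\le t$. Thus the right side of \eqref{block} is at most $NM^-F(t)$.
\end{proof}

There is a matching lower bound. Put $g_0(x)=\sum_{n\ge0}2^{-nm}e^{i2^nx^1}$. Then $\Delta_ng_0=2^{-nm}e^{i2^nx^1}$ and $\|g_0\|_{\Lambda_m}=1$.

\begin{lemma}\label{lower}
Let $\psi$ be stable. There are $c>0$ and $\tau_0\in(0,T)$ with the following property. Let $a\in[0,T)$, let $F\ge0$ be bounded and vanish on $(0,a)$, and let $u$ be a solution with $f=F(t)g_0(x)$. Then
$$
\|u(t)\|_{\Lambda_{\gamma+m}}\ge\frac c{t-a}\int_a^tF(s)\,ds\qquad(a<t<T,\ t-a\le\tau_0).
$$
\end{lemma}

\begin{proof}
Put $J=\int_a^tF$. By Theorem \ref{est}, $u=0$ on $(0,a)$. By \eqref{sol}, \eqref{c2} and the same theorem,
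$$
2^{nm}\|\Delta_nu(t)\|_\infty\ge J-\int_a^t2^{nm}\|\Delta_nA(s)u(s)\|_\infty\,ds\ge J-N_1\big(2^{n\gamma}(t-a)+(t-a)^\theta\big)J .
$$
Choose $\tau_0$ with $N_1\max\{\tau_0,\tau_0^\theta\}\le1/4$. Take the largest $n\ge0$ with $N_12^{n\gamma}(t-a)\le1/4$. Then $\|u(t)\|_{\Lambda_{\gamma+m}}\ge2^{n\gamma}J/2\ge cJ/(t-a)$.
\end{proof}

\section{Proofs of the main theorems}

Let $Y_p=L_p((0,T);\Lambda_m)$. Let $X_p$ be the space of $u\in L_p((0,T);\Lambda_{\gamma+m})$ of the form $u=\int_0^t\partial_tu$ with $\partial_tu\in Y_p$, normed by the left side of \eqref{lp}. Both are Banach spaces, and $\cL:X_p\to Y_p$ is bounded by \eqref{c2}.

\begin{proof}[\bf Proof of Theorem \ref{equiv}]
A path $v$ is a solution with $f=\cL v$. So (i) implies (iii) with $p=\infty$. By Lemma \ref{datko}, (iii) implies (ii). If $\psi$ is independent of $x$, then \eqref{duh} gives a path $\tilde v$ with $\cL\tilde v=1_{(0,\tau)}\cL v$ and $\tilde v=v$ on $(0,\tau)$. This proves the last assertion of the theorem.

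Assume (ii). Theorem \ref{est} gives uniqueness and \eqref{pt}. It remains to prove existence.

\emph{Step 1: an arc of stable symbols.} Let $\omega(\xi)=(1+|\xi|^2)^{\gamma/2}$, so that $\rho(\omega)=0$ by \eqref{smooth}. We have $|\psi|\le NK|\xi|^\gamma$ for $|\xi|\ge1$. So by Lemma \ref{crit} there is $b_0>0$ such that $s\psi-b_0\omega$ is stable for all $s\in[0,1]$.

We claim that $\psi-b\omega$ is stable for every $b\ge0$. Put $\cL_b=\cL+b\,\omega(D)$. Let $|\xi|$ be large, $r'\le r$, and let $v$ be a path with spectrum in $B_{r'}(\xi)$. Then
$$
\cL\big(e^{b\omega(\xi)t}v\big)=e^{b\omega(\xi)t}\big(\cL_bv-b(\omega(D)-\omega(\xi))v\big).
$$
Since $b\omega(\xi)\ge0$, it follows from \eqref{S}, \eqref{local} and \eqref{smooth} that
$$
\|v(t)\|_\infty\le N_0\int_0^te^{-c_0|\xi|^\gamma(t-s)}\big(\|\cL_bv(s)\|_\infty+Nbr'|\xi|^\gamma\|v(s)\|_\infty\big)\,ds .
$$
For small $r'$ the claim follows from \eqref{gron}. Thus $-b_0\omega$ is joined to $\psi$ by two segments of stable symbols.

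\emph{Step 2: $f\in Y_\infty$.} The corresponding operators form a continuous arc of bounded maps $X_\infty\to Y_\infty$. Each is bounded below, by Theorem \ref{est}. By compactness of the arc, they are bounded below uniformly. By the method of continuity, it suffices to show that $\partial_t+b_0\omega(D)$ is onto.

For this operator, \eqref{duh} gives paths $u^n$ with free terms $\Delta_nf$ and spectra in $\supp\delta_n$. By Theorem \ref{est}, $\|u^n(t)\|_\infty\le N2^{-n(\gamma+m)}\|f\|_{Y_\infty}$. So $u=\sum_nu^n$ belongs to $L_\infty((0,T);\Lambda_{\gamma+m})$, and the series converges in $L_\infty((0,T);\Lambda_{\gamma+m-\alpha})$. By \eqref{c1}, $u$ is a solution, and hence $u\in X_\infty$.

\emph{Step 3: general $f$.} Let $u_j$ be the solution with free term $f_j=f1_{\{\|f(t)\|_{\Lambda_m}\le j\}}$. For $m'<m$, multiply \eqref{block} by $2^{n(m'-m)}$, integrate in $t$ and sum over $n$. This gives
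$$
\|u_j-u_k\|_{L_1((0,\tau);\Lambda_{\gamma+m'})}\le N\|f_j-f_k\|_{L_1((0,\tau);\Lambda_m)}\qquad(\tau<T).
$$
By \eqref{c1}, the right side of \eqref{sol} for $u_j$ converges uniformly on $[0,\tau]\times\fR^d$. Hence the $u_j$ converge to a solution.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Apply Lemma \ref{crit} with $L=0$, and then Theorem \ref{equiv}. The dependence of the constant is read off from the proof of Lemma \ref{crit} and from Theorem \ref{est}. Estimate \eqref{lp} follows from \eqref{pt}, the Hardy--Littlewood theorem and \eqref{c2}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{weights}]
Sufficiency follows from \eqref{pt} and Lemma \ref{sawyer}. Now assume \eqref{wlp}. The symbol is stable by Theorem \ref{equiv}, so Lemma \ref{lower} applies.

Let $p\le1$. Choose $j$ such that $E=\{1/j\le w\le j\}$ has positive measure, and let $a\in(0,T)$ be a density point of $E$. Taking $F=1_{E\cap(a,a+\eps)}$, we get
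$$
|E\cap(a,a+\eps)|^{p-1}\int_{E\cap(a+\eps,a+\tau_0)}\frac{dt}{(t-a)^p}\le Nj^2 .
$$
As $\eps\downarrow0$, the first factor tends to infinity if $p<1$, and the second does if $p=1$. This is a contradiction.

Let $p>1$, and let $0\le a<b<c\le T$ with $c-a\le\tau_0$. Take $F=\sigma1_{(a,b)\cap\{\sigma\le j\}}$. Then $F^pw=F$, and so $(\int F)^pw(b,c)\le N(c-a)^p\int F$. Letting $j\to\infty$, we get
\begin{equation}\label{locAp}
\sigma(a,b)^{p-1}w(b,c)\le N(c-a)^p\qquad(c-a\le\tau_0).
\end{equation}
In particular, $w(h,T)$ and $\sigma(0,T-h)$ are finite for $h=\tau_0/2$. Also, the integrals of $w$ and $\sigma$ over subintervals of $(0,T)$ of length $h$ are bounded away from zero. Hence for all $b\in(0,T)$,
$$
w(b,T)\le Nw(b,\min\{b+h,T\}),\qquad\sigma(0,b)\le N\sigma(\max\{b-h,0\},b).
$$
With \eqref{locAp} this gives $\sigma(0,b)^{p-1}w(b,T)\le N$, which covers the case $c-a>\tau_0$.
\end{proof}

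\begin{proof}[\bf Proof of Theorem \ref{iff}]
\emph{Necessity.} Let $\psi$ be stable and put $\eps=c_0/(6N_0)$. Let $z\in\fR^d$, let $|\xi|$ be large, and put $\lambda=|\xi|^\gamma$. We claim that there is $g\in C$, with compact spectrum in $B_r(\xi)$, such that
$$
\|g\|_\infty=1,\qquad\|A(t)g-\psi(t,z,\xi)g\|_\infty\le3\eps\lambda\quad\text{for all }t .
$$
In case (ii) take $g=e^{i\xi\cdot x}$. In case (i) choose $r'\le r$ and $R'$ with $\osc_{r',R'}(\psi)<\eps$, and take $g(x)=e^{i\xi\cdot x}\hat\varphi(r'|\xi|(x-z))$. The $W(B)$-norm dominates the supremum over $B$. Hence \eqref{local} gives $|A(t)g(x)-\psi(t,x,\xi)g(x)|\le2\eps\lambda$ for $|\xi|\ge R'$. Moreover,
$$
|\psi(t,x,\xi)-\psi(t,z,\xi)||g(x)|\le N\lambda|x-z|^\alpha|g(x)|\le N\lambda(r'|\xi|)^{-\alpha}\le\eps\lambda
$$
for large $|\xi|$, uniformly in $z$. This proves the claim.

The function $v(t)=\exp(\int_s^t\psi(t',z,\xi)\,dt')\,g$ satisfies $\|\cL v\|_\infty\le3\eps\lambda\|v\|_\infty$. By \eqref{S2} and \eqref{gron}, $\|v(t)\|_\infty\le N_0e^{-c_0\lambda(t-s)/2}$. Taking logarithms gives \eqref{avg}.

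\emph{Sufficiency.} We show that \eqref{avg} implies stability. Case (i) is Lemma \ref{crit}. In case (ii) write $\mathcal B=B^{d/2}_{2,1}$. We use Bernstein's embedding $\mathcal B\subset W$ and the product estimate \cite[Corollary 2.86]{BCD}
\begin{equation}\label{tame}
\|gh\|_{\mathcal B}\le N\big(\|g\|_\infty\|h\|_{\mathcal B}+\|g\|_{\mathcal B}\|h\|_\infty\big).
\end{equation}
Let $2^n\le|\xi|<2^{n+1}$ with $n$ large, and let $s<t$. Put
$$
\tau=2^{n\gamma}(t-s),\qquad a=\tau^{-1}\int_s^t\psi(t',2^n\cdot)\,dt',\qquad c=4^{-\gamma}\nu/2 .
$$
Then $\|\kappa a\|_{\mathcal B}\le N$. By \eqref{duh}, it suffices to show that
\begin{equation}\label{decay}
\Big\|\exp\int_s^t\psi(t',\cdot)\,dt'\Big\|_{W(B_{1/2}(\xi))}\le Ne^{-c\tau/2}.
\end{equation}
The left side is at most $\exp(\tau\|\kappa a\|_W)$, which settles the case $\tau\le L/c$.

If $\tau>L/c$, then \eqref{avg} gives $\Re a\le-c$ on $\supp\kappa$. Thus $b=\kappa(a+c)$ satisfies $\Re b\le0$ and $\|b\|_{\mathcal B}\le N$. For $y>0$ put $g_y=e^{yb}-1$. Then $|g_y|\le2$ and $g_{2y}=2g_y+g_y^2$. By \eqref{tame}, $\|g_y\|_{\mathcal B}\le N$ for $y\le1$, and $\|g_{2y}\|_{\mathcal B}\le N\|g_y\|_{\mathcal B}$ for all $y$. Hence $\|g_\tau\|_W\le N(1+\tau)^N$. Where $\kappa=1$ we have $e^{\tau a}=e^{-c\tau}(1+g_\tau)$, and \eqref{decay} follows.
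\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
\emph{Step 1: small functions with large exponentials.} For $j\ge1$ and $z\in\fR$ put $H_j=\sum_{l=1}^j1/l$ and
$$
P_j(z)=\frac{\sin(2jz)}{H_j}\sum_{l=1}^j\frac{\sin(lz)}l=\frac1{H_j}\sum_{l=1}^j\frac{\cos((2j-l)z)-\cos((2j+l)z)}{2l}.
$$
This Fej\'er polynomial is real and even, has no constant term, and satisfies $\|P_j\|_W=1$. The sums $\sum_{l\le j}\sin(lz)/l$ are uniformly bounded, so $\eps_j:=\|P_j\|_\infty\to0$. For $0\le s\le1$,
$$
\|e^{-sP_j}\|_W\ge\|1-sP_j\|_W-(e^s-1-s)\ge1+s-s^2\ge e^{s-2s^2}.
$$
Let $y_1,y_2,\dots$ be real numbers which are linearly independent over $\mathbb Q$. Put
$$
Q_j(z)=\frac1j\sum_{k=1}^jP_j(y_kz),\qquad\tau_j=\min\{\sqrt j,1/\eps_j\},\qquad E_j=e^{-\tau_j(1+\eps_j+Q_j)}.
$$
Then $\|Q_j\|_W\le1$, $|Q_j|\le\eps_j$ and $\tau_j\to\infty$. Different integer combinations of the $y_k$ are different, so no terms combine when we multiply the Fourier series of the functions $e^{-\tau_jP_j(y_kz)/j}$. Hence
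$$
\|E_j\|_W=e^{-\tau_j(1+\eps_j)}\|e^{-\tau_jP_j/j}\|_W^j\ge e^{-\tau_j\eps_j-2\tau_j^2/j}\ge e^{-3}.
$$

Let $e_1=(1,0,\dots,0)$ and $\chi^j(\xi)=\eta(\tau_j(\xi-e_1))$. The function $\cF^{-1}[\chi^j(\xi)E_j(\ell\xi^1)]$ is an absolutely convergent combination of translates of $\cF^{-1}\chi^j$, and these translates move apart as $\ell\to\infty$. So its $L_1$-norm tends to $\|\eta\|_W\|E_j\|_W\ge e^{-3}$. We may therefore choose $\ell_j$ such that $b_j(\xi):=\eps_j+Q_j(\ell_j\xi^1)$ satisfies
\begin{equation}\label{big}
\|\chi^je^{-\tau_j(1+b_j)}\|_W\ge e^{-4},\qquad0\le b_j\le2\eps_j,\qquad\|b_j\|_W\le1+\eps_j .
\end{equation}

\emph{Step 2: the symbol.} Choose integers $n_1\ge5$ and $n_{j+1}\ge n_j+10$ so large that $\|\kappa b_j\|_{C^j}\le\Theta(2^{n_j-2})$. Put
$$
\psi(\xi)=-|\xi|^\gamma\Big(1+\sum_{j\ge1}(\kappa b_j)(2^{-n_j}\xi)\Big).
$$
The terms have disjoint supports. Assumption \ref{ass} and the stated bounds on $\psi$ and its derivatives follow from \eqref{big} and the choice of $n_j$.

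A ball $B_r(\xi)$ with $r\le1/2$ meets the support of at most one term, say the $j$th. Apply \eqref{smooth} to $|\cdot|^\gamma$ and, uniformly in $j$, to $|\cdot|^\gamma\kappa_{n_j}$. Since $0\le\kappa\le1$, we get
$$
\big\|\psi+|\xi|^\gamma\big\|_{W(B_r(\xi))}\le\big(Nr+(1+Nr)(1+\eps_j)\big)|\xi|^\gamma .
$$
Therefore $\rho(\psi)\le1$.

\emph{Step 3: $\psi$ is not stable for any $T$.} Suppose that it is. Let $j$ be so large that $3/\tau_j\le r$, $2^{n_j}\ge R$ and $t_j:=\tau_j2^{-n_j\gamma}<T$. For $g\in C$, the function $v(t)=(\chi^j(2^{-n_j}\cdot)e^{t\psi})(D)g$ satisfies $\cL v=0$ and has spectrum in a compact subset of $B_r(2^{n_j}e_1)$. Apply \eqref{S2} with $s=0$ and $t=t_j$, take the supremum over $\|g\|_\infty\le1$, and rescale. This gives
$$
\big\|\chi^je^{-\tau_j|\xi|^\gamma(1+b_j)}\big\|_W\le N_0\|\eta\|_W\,e^{-c_0\tau_j}.
$$
By \eqref{smooth} and homogeneity, $\||\xi|^\gamma-1\|_{W(B_{3/\tau_j}(e_1))}\le N/\tau_j$. So $\tau_j(|\xi|^\gamma-1)(1+b_j)$ agrees on $\supp\chi^j$ with some $q_j$ satisfying $\|q_j\|_W\le N$. Multiplying by $e^{q_j}$, we obtain
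$$
\|\chi^je^{-\tau_j(1+b_j)}\|_W\le Ne^{-c_0\tau_j}.
$$
For large $j$ this contradicts \eqref{big}. Lemma \ref{crit} now forces $\rho(\psi)=1$.

\emph{Step 4: nonexistence.} Solutions are unique. Indeed, if $u$ is a solution with $f=0$, then each $\Delta_nu$ is a path with $\cL\Delta_nu=0$, and it vanishes by \eqref{duh}. Suppose that for every $f\in Y_p$ there were a solution in $L_p((0,T);\Lambda_{\gamma+m})$. Then $\cL:X_p\to Y_p$ would be bijective. The open mapping theorem and uniqueness would give \eqref{apriori} with $\tau=T$. By Theorem \ref{equiv}, $\psi$ would be stable, contrary to Step 3.
\end{proof}

\end{document}
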